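\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}
\def\EE{\mathscr E}\def\NN{\mathscr N}\def\G{\mathsf G}
\allowdisplaybreaks

\title{\bf Hypercontractivity and Exponential Ergodicity for Non-degenerate and
Degenerate Interacting SDEs on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hypercontractivity passes from one diffusion to any number of independent copies. Under a mild integrability condition on the one-particle transition density, we prove that it also survives weak pair interactions, with constants depending neither on the number of particles nor on the interaction graph. The particles may be non-reversible and degenerate. The forces may be non-gradient, unbounded, discontinuous or singular, since their size is measured only by an exponential moment under the non-interacting dynamics. This yields exponential decay of the entropy relative to the non-equilibrium steady state and, for additive noise and one-sided Lipschitz drift, a log-Sobolev inequality, both uniformly in the size of the system. The result covers anharmonic crystals with arbitrary friction and site-dependent temperatures. The main tool is a Nelson type inequality for Gibbs measures under an averaged Dobrushin condition, which requires no uniformity over boundary conditions.
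\end{abstract}

\noindent AMS subject Classification: 60H10, 60K35, 60E15, 82C22.\\
\noindent Keywords: Hypercontractivity, log-Sobolev inequality, non-equilibrium steady state, interacting particle system, McKean-Vlasov SDEs, exponential ergodicity

\tableofcontents

\section{Introduction}
\subsection{Background on non-equilibrium particle systems}

Consider $N$ particles in $\R^d$ evolving by
\begin{equation}\label{IPS}
\d X_t^i=b_i(X_t^i)\d t+\sigma_i(X_t^i)\Big\{\sum_{j=1}^NK_{ij}(X_t^i,X_t^j)\d t+\d W_t^i\Big\},\qquad 1\le i\le N,
\end{equation}
where the $W^i$ are independent Brownian motions, the coefficients are measurable and $\sigma_i$ may be degenerate. The choice $K_{ij}=K/N$ is the particle approximation of a McKean-Vlasov SDE. Kernels carried by the edges of a graph give lattice models and networks of oscillators. When the forces are not gradients, or the temperatures differ, the invariant probability measure (IPM) has in general no explicit form.

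For probability measures $\nu,\mu$, let $\Ent(\nu|\mu)=\nu(\log\frac{\d\nu}{\d\mu})$ if $\nu\ll\mu$, and $\Ent(\nu|\mu)=\infty$ otherwise. A Markov semigroup $P_t$ with IPM $\mu$ is \emph{hyperbounded} if $\|P_t\|_{s\to s'}:=\|P_t\|_{L^s(\mu)\to L^{s'}(\mu)}$ is finite for some $t>0$ and $1<s<s'<\infty$. It is \emph{hypercontractive} if such a norm equals one. Hypercontractivity implies exponential decay of entropy, and it is inherited without loss by independent copies \cite{Nelson,Gross}.

The question addressed here is whether independence can be replaced by weak interaction. We show that it can, on any graph and without any convexity, dissipativity or regularity assumption. If a single particle is hyperbounded and its transition density has some positive and negative moments, then every sufficiently weakly coupled system \eqref{IPS} is hypercontractive, uniformly in $N$ (Theorems \ref{main} and \ref{hyp}).

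\subsection{Related works}
\subsubsection{Functional inequalities for Gibbs measures}

For explicit Gibbs measures, log-Sobolev inequalities uniform in the size of the system are classical; see \cite{SZ,Zeg,OR} for lattices and \cite{GLWZ} for mean field systems. Related factorizations of entropy are proved in \cite{CP}. These criteria ask for weak dependence uniformly over the conditioning. Particular models beyond such uniform bounds have been treated with their explicit structure, for instance non-quadratic lattice interactions in \cite{IP} and mean field Coulomb gases in \cite{GLNW}.

Uniformity over the conditioning is not available for the law of \eqref{IPS}, because a large value of the state or of the noise can couple nearby particles strongly. In Theorem \ref{gibbs} we replace the supremum norm in Dobrushin's condition by an Orlicz norm under the product measure, and obtain a dimension-free Nelson type inequality between any two disjoint sets of sites.

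\subsubsection{Exponential ergodicity out of equilibrium}

Our starting point is the paper of Huang, Kopfer and Ren \cite{HKR}. For partially dissipative SDEs, non-degenerate or kinetic, they derive hyperboundedness from Wang's Harnack inequality. They then deduce a log-Sobolev inequality for the IPM and exponential ergodicity for McKean-Vlasov SDEs. Log-Sobolev inequalities for non-explicit IPMs were also obtained by Monmarch\'e and Wang \cite{MW}. The argument of \cite{HKR} gives no control in $N$ when applied to \eqref{IPS}. Neither do the dimension-free estimates of Y.~Lu \cite{YLu}, which depend on the distance beyond which the whole drift is dissipative; for $N$ double wells this distance is of order $\sqrt N$.

The closest result is due to Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}. They prove hypercontractivity and a log-Sobolev inequality uniformly in $N$ for weakly interacting \emph{mean field} kinetic systems with Lipschitz, partially dissipative drift. Their method is a Girsanov comparison with $N$ independent copies of a reference SDE. On a lattice the force felt by a particle does not average out, and the entropic cost of such a comparison is proportional to $N$. Theorem \ref{main} needs neither the mean field structure, nor Lipschitz continuity, nor partial dissipativity. On the other hand, \cite{HKMR} allows a general Lipschitz dependence on the empirical measure, while we treat pair interactions. J.~Lu \cite{JLu} proved a log-Sobolev inequality uniform in the length for a class of chains with heat baths at the two ends only, a model which is not covered here.

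Two earlier ideas enter our proof. Interacting diffusions were studied as space-time Gibbs measures in \cite{MRZ,DR}, by cluster expansion. Caputo, M\"unch and Salez \cite{CMS} prove entropy contraction for finite Markov chains by estimating the Lipschitz constant of the logarithm of an extremal function. Their curvature hypotheses are not at our disposal, and Lemmas \ref{apriori} and \ref{contr} take their place.

\paragraph{Outline}
Section 2 proves the inequality for Gibbs measures. Section 3 deduces the results for \eqref{IPS} and for McKean-Vlasov SDEs. Sections 4 and 5 verify the one-particle hypothesis for non-degenerate and degenerate models, including singular kernels and anharmonic crystals. Section 6 contains a combinatorial lemma.

Throughout, we use the Orlicz norm
$$\|\xi\|_\psi=\inf\{a>0:\ \E\e^{|\xi|/a}\le2\}.$$
By Jensen's inequality, $\E\e^{|\xi|/a}\le 2^k$ with $k\ge1$ implies $\|\xi\|_\psi\le ka$.

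\section{Hypercontractivity for Gibbs measures}

Let $I$ be a finite set, $(E_i,\pi_i)_{i\in I}$ Polish probability spaces and $\pi=\otimes_i\pi_i$. For $\Lambda\subset I$, the operator $\pi_\Lambda$ integrates out the coordinates in $\Lambda$. Let $(\phi_S)$ be a finite family of measurable functions, where $\phi_S$ depends only on the coordinates in $S\subset I$ and $1\le|S|\le r$. The same set may occur several times. Put
$$a_S=\|\phi_S\|_\psi\ \text{ (under $\pi$)},\qquad \delta=\max_{i\in I}\sum_{S\ni i}a_S .$$
Finner's inequality \cite{Fin} states that $\pi(\prod_Sg_S^{\theta_S})\le\prod_S\pi(g_S)^{\theta_S}$ if $g_S\ge0$ depends only on the coordinates in $S$, $\theta_S\ge0$ and $\sum_{S\ni i}\theta_S\le1$ for all $i$. Hence
\begin{equation}\label{fin}
\pi\big(\e^{\lambda\sum_S|\phi_S|}\big)\le2^{\lambda\sum_Sa_S},\qquad 0\le\lambda\le1/\delta.
\end{equation}
In particular, the Gibbs measure $Q\propto\e^{\sum_S\phi_S}\pi$ is well defined when $\delta\le1$.

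\begin{thm}\label{gibbs}
There is a constant $c_r>0$, depending only on $r$, with the following property. If $p\in(1,2]$ and $\delta\le c_r(p-1)$, then
\begin{equation}\label{nel}
Q(fg)\le\|f\|_{L^p(Q)}\|g\|_{L^p(Q)}
\end{equation}
whenever $A\subset I$, $f\ge0$ depends only on the coordinates in $A$, and $g\ge0$ depends only on the coordinates outside $A$.
\end{thm}

\begin{rem}
The order $p-1$ is optimal, since a Gaussian pair with correlation $\rho$ satisfies \eqref{nel} only for $p\ge1+|\rho|$. The hypothesis does not make the conditional measures weakly dependent. For example, let $\phi=\vv x_1x_2x_3$ with $x_1$ Gaussian and $x_2,x_3$ signs. Given a large $x_1$, the two signs are almost equal.
\end{rem}

The proof occupies the rest of this section. We show that the extremal functions for one sweep of the Gibbs sampler are constant. The letter $C$ denotes constants depending only on $r$, and $\delta$ is always taken small in terms of $r$.

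\subsection{Extremal functions of the Gibbs sampler}

We may assume that each $E_i$ is finite and that $\pi_i$ has full support. Indeed, take increasing finite partitions generating the $\sigma$-field of each $E_i$, and replace $\phi_S$ by its conditional expectation on the product partition. This does not increase $a_S$. By martingale convergence and \eqref{fin} with $\lambda=2$, the resulting Gibbs measures converge to $Q$ in total variation. Thus \eqref{nel} passes to the limit when $f,g$ are measurable for one of the partitions, and then holds in general by density. We discard the terms with $a_S=0$; if none is left, \eqref{nel} is trivial.

Set $w_{ij}=\sum_{S\ni i,j}a_S$ for $i\ne j$ and $w_{ii}=0$, so that $\sum_jw_{ij}\le r\delta$. By Lemma \ref{order}, we can identify $I$ with $\{1,\dots,m\}$ in such a way that the sites of $A$ come last and
\begin{equation}\label{paths}
\sum_{j_1<\dots<j_n}w_{jj_1}w_{j_1j_2}\cdots w_{j_{n-1}j_n}\le(C\delta/n)^n,\qquad j\in I,\ n\ge1.
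\end{equation}
The same bound holds for the sum over $j_1>\dots>j_n$.

Write $x^{i,\xi}$ for the configuration $x$ with $x_i$ replaced by $\xi$. Define
$$H_i=\sum_{S\ni i}\phi_S,\qquad k_i=\frac{\e^{H_i}}{\pi_i\e^{H_i}},\qquad \mathsf E_ih=\pi_i(k_ih),\qquad \G=\mathsf E_1\cdots\mathsf E_m .$$
Then $\mathsf E_i$ is the conditional expectation under $Q$ given all coordinates but $x_i$. The adjoint of $\G$ in $L^2(Q)$ is $\G^*=\mathsf E_m\cdots\mathsf E_1$.

For $f,g$ as in the theorem, $\G g=\mathsf E_1\cdots\mathsf E_{m-|A|}g$, and each of these factors fixes $f$. So $Q(f\,\G g)=Q(fg)$. It therefore suffices to prove that the maximum of $Q(f\,\G g)$ over \emph{all} $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$ equals one.

Take a maximizing pair. The equality case of H\"older's inequality gives $f^{p-1}\propto\G g$ and $g^{p-1}\propto\G^*f$. Both operators have strictly positive kernels, so $u=\log f$ and $v=\log g$ are finite, and
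\begin{equation}\label{EL}
(p-1)u=\log\G\e^v+\text{const},\qquad (p-1)v=\log\G^*\e^u+\text{const}.
\end{equation}
We have to show that $u$ and $v$ are constant. Put
$$h_m=v,\qquad h_{i-1}=\log\mathsf E_i\e^{h_i},\qquad q_i=k_i\e^{h_i-h_{i-1}}=\frac{\e^{H_i+h_i}}{\pi_i\e^{H_i+h_i}}.$$
Then $h_0=\log\G\e^v$, the function $h_{i-1}$ does not depend on $x_i$, and $\pi_iq_i=1$. Everything proved below for $(\G,v)$ also holds for $(\G^*,u)$, by reversing the order of the sites.

\subsection{A priori estimate}

Define
$$V_S=1+\log\sum_{\Lambda\subset S}\pi_\Lambda\e^{|\phi_S|/a_S},\qquad c_0=2^{r+1}\e .$$
Since $\pi_\Lambda\pi_{\Lambda'}=\pi_{\Lambda\cup\Lambda'}$, for every $\Lambda\subset I$ we have
\begin{equation}\label{V}
V_S\ge1,\qquad|\phi_S|\le a_SV_S,\qquad\pi_\Lambda\e^{V_S}\le c_0\e^{V_S},\qquad\pi(\e^{V_S})\le c_0 .
\end{equation}
For a random configuration $X$ with arbitrary law, let $\EE(X)=\max_S\E V_S(X)\ge1$. Let $D_ih=h-\pi_ih$. Jensen's inequality and \eqref{V} give the pointwise bounds
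\begin{equation}\label{pt}
\log\frac{\e^h}{\pi_i\e^h}\le D_ih,\qquad |D_iH_i|\le C\sum_{S\ni i}a_SV_S .
\end{equation}
Suppose that $\xi\in E_i$ has conditional density $q$ with respect to $\pi_i$, given a $\sigma$-field for which $X$ is measurable. The entropy inequality and \eqref{V} yield
\begin{equation}\label{draw}
\E V_S(X^{i,\xi})\le\E V_S(X)+\log c_0+\E\log q(\xi).
\end{equation}

\begin{lem}\label{infl}
For $i\ne j$ and every $X$, we have $\E(D_j\log k_i)(X)\le Cw_{ij}\EE(X)$.
\end{lem}
\begin{proof}
Let $X'$ be obtained from $X$ by resampling coordinate $j$ independently from $\pi_j$. Given $(X,X')$, draw $\xi$ with density $k_i(X'^{\,i,\xi})$, and put $\tau=\E\log k_i(X'^{\,i,\xi})\ge0$. By \eqref{pt} and \eqref{draw}, $\EE(X')\le C\EE(X)$ and $\tau\le C\delta(\EE(X)+\tau)$. Hence $\tau\le\EE(X)$. By \eqref{draw} again, $\EE$ is at most $C\EE(X)$ at each of $X,X',X^{i,\xi},X'^{\,i,\xi}$. Jensen's inequality gives
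\begin{align*}
\E(D_j\log k_i)(X)&=\E\Big[H_i(X)-H_i(X')+\log\frac{\pi_i\e^{H_i}(X')}{\pi_i\e^{H_i}(X)}\Big]\\
&\le\E\big[H_i(X)-H_i(X')+H_i(X'^{\,i,\xi})-H_i(X^{i,\xi})\big].
\end{align*}
Only the sets $S$ containing both $i$ and $j$ contribute, and $|\phi_S|\le a_SV_S$.
\end{proof}

\begin{lem}\label{apriori}
There are $\eta_0,c>0$, depending only on $r$, such that the following holds for $\eta\in(0,\eta_0]$ and $\delta\le c\eta(p-1)$. For each $i$ there is a convex combination $\bar V_i$ of the functions $V_S$ with
\begin{equation}\label{ap}
(D_ih_i)^++(D_iH_i)^+\le C\eta\bar V_i .
\end{equation}
\end{lem}
\begin{proof}
Let $\beta\ge0$ be the smallest number such that
$$\max\{\E D_ju(X),\ \E D_jv(X)\}\le\beta+\eta\EE(X)\qquad\text{for all }j\text{ and }X.$$
It is finite because the state space is finite. We first show that $\beta=0$.

If $x,x'$ agree off $j\ne i$, Jensen's inequality gives
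$$h_{i-1}(x)-h_{i-1}(x')\le\int\big[(h_i+\log k_i)(x^{i,\xi})-(h_i+\log k_i)(x'^{\,i,\xi})\big]q_i(x^{i,\xi})\,\pi_i(\d\xi).$$
Integrating $x'_j$ against $\pi_j$, we get
\begin{equation}\label{rec1}
D_jh_{i-1}\le\pi_i\big[q_i(D_jh_i+D_j\log k_i)\big],\qquad j\ne i.
\end{equation}

Fix $s\in\{0,\dots,m\}$ and a random configuration $Z_s$. For $i>s$, obtain $Z_i$ from $Z_{i-1}$ by redrawing coordinate $i$ with density $q_i$. Let $M=\max_{i\ge s}\EE(Z_i)$. Iterating \eqref{rec1}, and using Lemma \ref{infl} and $\sum_lw_{il}\le r\delta$, we find
\begin{equation}\label{Dh}
\E D_ih_i(Z_i)\le\E D_iv(Z_m)+C\delta M\le\beta+(\eta+C\delta)M,\qquad i\ge s\vee1.
\end{equation}
By \eqref{pt}, $\E\log q_i(Z_i)\le\beta+(\eta+C\delta)M$ for $i>s$. Each $V_S$ changes at most $r$ times during the sweep, so \eqref{draw} implies
$$M\le\EE(Z_s)+r\big(\log c_0+\beta+(\eta+C\delta)M\big).$$
For $\delta\le\eta\le\eta_0$ with $\eta_0<1$ small, it follows that
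\begin{equation}\label{M}
M\le C(\EE(Z_s)+\beta).
\end{equation}

Now take $s=0$, and iterate \eqref{rec1} only for $i<j$. Since $D_jh_{j-1}=0$, we obtain $\E D_jh_0(Z_0)\le C\delta M$. By \eqref{EL} and \eqref{M}, for $c$ small,
$$\E D_ju(Z_0)\le\frac{C\delta}{p-1}(\EE(Z_0)+\beta)\le\eta\EE(Z_0)+\eta\beta.$$
The reversed sweep gives the same bound for $v$. Hence $\beta\le\eta\beta$, and $\beta=0$.

Next take $s=i$ in \eqref{Dh} and \eqref{M}. This gives $\E D_ih_i(X)\le C\eta\max_S\E V_S(X)$ for every $X$. By the minimax theorem for finite games, $D_ih_i$ is bounded pointwise by $C\eta$ times a convex combination of the $V_S$. Together with \eqref{pt} and $\delta\le\eta$, this proves \eqref{ap}.
\end{proof}

\subsection{Contraction estimate}

Call $(x,x')$ a \emph{$j$-pair} if $x$ and $x'$ agree off $j$. For a finite nonnegative measure $\omega$ on $j$-pairs, set
$$\|\omega\|=\max_S\int\big(\e^{V_S(x)/4}+\e^{V_S(x')/4}\big)\d\omega,\qquad
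\NN(h)=\sup_{j,\ \omega\ne0}\frac1{\|\omega\|}\int(h(x)-h(x'))\d\omega.$$
Then $0\le\NN(h)<\infty$, and $\NN(h)=0$ only if $h$ is constant.

\begin{lem}\label{contr}
If \eqref{ap} holds with $\eta$ small enough in terms of $r$, then $\NN(h_0)\le C\delta\NN(v)$.
\end{lem}
\begin{proof}
(i) \emph{One update.} Let $(z,z')$ be a $j$-pair and $i\ne j$. Put
$$F(\xi)=h_i(z'^{\,i,\xi}),\qquad\Delta(\xi)=H_i(z^{i,\xi})-H_i(z'^{\,i,\xi}).$$
For $s,t\in[0,1]$, let $\lambda_{s,t}$ be the probability measure on $E_i$ proportional to
$$\exp\{H_i(z'^{\,i,\xi})+s\Delta(\xi)+tF(\xi)\}\,\pi_i(\d\xi),$$
and let $\ell(s,t)$ be the logarithm of its normalizing constant. Then $h_{i-1}(z')=\ell(0,1)-\ell(0,0)$, while Jensen's inequality gives
$$h_{i-1}(z)-\big(\ell(1,1)-\ell(1,0)\big)\le\int\big[h_i(z^{i,\xi})-F(\xi)\big]q_i(z^{i,\xi})\,\pi_i(\d\xi).$$
Moreover, $\partial_s\partial_t\ell$ is the covariance of $F$ and $\Delta$ under $\lambda_{s,t}$. Write this covariance as a double integral and use the symmetry between the two variables. With $\Gamma=(\Delta(\xi)-\Delta(\xi'))^+$, we obtain
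\begin{equation}\label{rec2}
\begin{split}
h_{i-1}(z)-h_{i-1}(z')\le{}&\int\big[h_i(z^{i,\xi})-h_i(z'^{\,i,\xi})\big]q_i(z^{i,\xi})\,\pi_i(\d\xi)\\
&+\int_{[0,1]^2}\iint\Gamma\,\big[h_i(z'^{\,i,\xi})-h_i(z'^{\,i,\xi'})\big]\lambda_{s,t}(\d\xi)\lambda_{s,t}(\d\xi')\,\d s\,\d t.
\end{split}
\end{equation}
In the first term the discrepancy stays at $j$. In the second it moves to $i$, with weight $\Gamma\ge0$.

(ii) \emph{Expansion in paths.} Let $(X,X')$ be a random $j$-pair with law $\omega$, and $R=\|\omega\|\ge1$. Put $j_0=j$. For a path $\gamma=(j_1<\dots<j_n)$ with $n\ge1$ and $j_1<j$, define a process of pairs $(Z,Z')$. It starts at $(X,X')$ and visits $i=1,\dots,m$ in turn.
\begin{itemize}
\item If $i\notin\gamma$, draw $\xi$ with density $q_i(Z^{i,\xi})$ and move to $(Z^{i,\xi},Z'^{\,i,\xi})$.
\item If $i=j_l$, draw $(s,t)$ uniformly, and then $\xi,\xi'$ independently from $\lambda_{s,t}$. Record the weight $\Gamma_l=\Gamma$ and move to $(Z'^{\,i,\xi},Z'^{\,i,\xi'})$.
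\end{itemize}
The final state $(Y,Y')$ is a $j_n$-pair. Let $\omega_\gamma$ be its law weighted by $\Gamma_1\cdots\Gamma_n$.

Iterate \eqref{rec2}. A discrepancy which is still at its initial site $j$ when the sweep reaches $j$ contributes zero, because $h_{j-1}$ does not depend on $x_j$. After its first move, the discrepancy always sits at a site already visited. Therefore
\begin{equation}\label{exp}
\E[h_0(X)-h_0(X')]\le\sum_\gamma\int(v(y)-v(y'))\,\d\omega_\gamma\le\NN(v)\sum_\gamma\|\omega_\gamma\|.
\end{equation}

(iii) \emph{Exponential moments.} Fix $\gamma$. Call a random configuration $\zeta$ \emph{assembled} if it is obtained from $X$ or from $X'$ by replacing some coordinates by variables drawn at those sites, all these choices being deterministic. Every configuration occurring in (ii) is assembled. Let
$$M=\max_{S,\ \zeta\text{ assembled}}\E\e^{V_S(\zeta)/8}\in[1,\infty).$$
If $U$ is a convex combination of variables $V_S(\zeta)$ with deterministic coefficients, then $\E\e^{U/8}\le M$.

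For each drawn variable $\xi$ or $\xi'$, let $\varrho>0$ be its conditional density with respect to $\pi_i$, given everything drawn before, evaluated at the drawn value. By \eqref{pt} and \eqref{ap}, in both cases of (ii) we have
$$\varrho\le\exp\{C\eta(\bar V_i(\zeta)+\bar V_i(\zeta'))\}$$
for two assembled configurations $\zeta,\zeta'$. Thus, for $\eta$ small, any product $\Pi$ of at most $r$ of these densities satisfies $\E\Pi\le M^{C\eta}\le M^{1/2}$.

Fix $S$ and an assembled $\zeta$, built from $X$, say. Let $\Lambda\subset S$ be the set of replaced coordinates in $S$, and let $\Pi$ be the product of the densities of the variables placed there. Under the law reweighted by $\Pi^{-1}$, these variables have law $\otimes_{i\in\Lambda}\pi_i$ and are independent of $X$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\E\e^{bV_S(\zeta)}\le\big(\E[\e^{2bV_S(\zeta)}\Pi^{-1}]\big)^{1/2}(\E\Pi)^{1/2}\le\big(\E(\pi_\Lambda\e^{2bV_S})(X)\big)^{1/2}M^{1/4}.
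\end{equation}
For $b=1/8$, Jensen's inequality and \eqref{V} yield $M\le(c_0R)^{1/2}M^{1/4}$, so $M\le c_0R$. In $Y$ and $Y'$ all coordinates are replaced, so $\Lambda=S$. Taking $b=1/2$ in \eqref{cs} and using $\pi(\e^{V_S})\le c_0$, we get the stronger bound
\begin{equation}\label{Y}
\E\e^{V_S(Y)/2}\vee\E\e^{V_S(Y')/2}\le c_0R.
\end{equation}

(iv) \emph{Summation.} Only sets containing both $j_{l-1}$ and $j_l$ contribute to $\Gamma_l$. Hence $\Gamma_l\le4w_{j_{l-1}j_l}U_l$, where $U_l$ is a convex combination as in (iii). With $U=\frac1n\sum_lU_l$,
$$\E(U_1\cdots U_n)^2\le\E U^{2n}\le8^{2n}(2n)!\,\E\e^{U/8}\le(16n)^{2n}c_0R.$$
By \eqref{Y} and the Cauchy--Schwarz inequality,
$$\|\omega_\gamma\|\le2c_0R\,(64n)^n\prod_{l=1}^nw_{j_{l-1}j_l}.$$
The factor $n^n$ is cancelled by \eqref{paths}. So $\sum_\gamma\|\omega_\gamma\|\le2c_0R\sum_{n\ge1}(C\delta)^n\le C\delta R$, and \eqref{exp} proves the lemma.
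\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
Fix $\eta=\eta(r)$ small enough for Lemmas \ref{apriori} and \ref{contr}. If $c_r$ is small, these lemmas and \eqref{EL} give $\NN(u)\le\frac12\NN(v)$. By symmetry, $\NN(v)\le\frac12\NN(u)$. Hence $u$ and $v$ are constant, and the maximum of $Q(f\,\G g)$ is one.
\end{proof}

\section{Interacting particle systems}

We assume that each free equation
\begin{equation}\label{free}
\d\bar X_t^i=b_i(\bar X_t^i)\d t+\sigma_i(\bar X_t^i)\d W_t^i
\end{equation}
is strongly well-posed and has an IPM $\pi_i$. Its semigroup is $P_t^i$, and we write $P_t^i(x,\d y)=p_t^i(x,y)\pi_i(\d y)$ when the density exists. Let $\pi=\otimes_i\pi_i$, and let $\bar X$ be the free system started from $\pi$. For $T>0$, define
\begin{align*}
\rho(T)&=\max_i\|\log p_T^i\|_\psi\quad\text{(under $\pi_i\otimes\pi_i$)},\\
a_{ij}&=\Big\|\int_0^T|K_{ij}(\bar X_t^i,\bar X_t^j)|^2\d t\Big\|_\psi^{1/2},\qquad\vv(T)=\max_i\sum_j(a_{ij}+a_{ji}).
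\end{align*}
The first quantity measures what one particle remembers after time $T$, and the second measures the interaction during that time. Both are computed from at most two free particles.

Let $F_i(x)=\sum_jK_{ij}(x_i,x_j)$. By a solution of \eqref{IPS} we mean a weak solution with $\int_0^t|F(X_s)|^2\d s<\infty$ a.s.\ for all $t$. We denote its semigroup by $P_t$, and by $P_t^*\nu$ its law at time $t$ when the initial law is $\nu$.

\subsection{Uniform hypercontractivity and log-Sobolev inequality}

\begin{thm}\label{main}
There is an absolute constant $\delta_*>0$ such that, if $\rho(T)+\vv(T)\le\delta_*$ for some $T>0$, the following assertions hold.
\begin{enumerate}
\item[$(1)$] Equation \eqref{IPS} is weakly well-posed for initial laws $\nu\ll\pi$. It has a unique IPM $\mu\ll\pi$, and
\begin{equation}\label{cmp}
\Big\|\frac{\d\mu}{\d\pi}\Big\|_{L^2(\pi)}\le\e^{2N/3},\qquad\Ent(\nu|\mu)\le2\Ent(\nu|\pi)+N.
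\end{equation}
\item[$(2)$] $\|P_T\|_{L^{4/3}(\mu)\to L^4(\mu)}=1$, and
\begin{equation}\label{dec}
\Ent(P_t^*\nu|\mu)\le3^{-\lfloor t/T\rfloor}\Ent(\nu|\mu),\qquad t\ge0,\ \nu\ll\pi.
\end{equation}
\item[$(3)$] Suppose also that each $\sigma_i$ is constant with $\sigma_i\sigma_i^*\le\delta_1I_{d\times d}$, and that the total drift $B$ of \eqref{IPS} is continuous with $2\<B(x)-B(y),x-y\>\le K_1|x-y|^2$ for some $K_1>0$. Then, with $C_L=\frac{3\delta_1}{K_1}(\e^{K_1T}-1)$,
\begin{equation}\label{lsi}
\mu(f\log f)-\mu(f)\log\mu(f)\le C_L\,\mu\big(|\nabla f^{1/2}|^2\big)
\end{equation}
for all smooth $f>0$ which are bounded together with their derivatives. Consequently, the $L^2$-Wasserstein distance satisfies $\W_2(P_t^*\nu,\mu)^2\le C_L3^{-\lfloor t/T\rfloor}\Ent(\nu|\mu)$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{cmp}, \eqref{dec} and Pinsker's inequality, an initial law with $\Ent(\nu|\pi)=O(N)$ is close to $\mu$ in total variation after a time $O(T\log N)$. Some smallness of the interaction is necessary for uniformity in $N$, because of phase transitions \cite{Daw}.
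\end{rem}

\begin{proof}
Write $\rho=\rho(T)$, $\vv=\vv(T)$ and $A_{ij}=\int_0^T|K_{ij}(\bar X_t^i,\bar X^j_t)|^2\d t$. Terms with $a_{ij}=0$ vanish a.s.\ and are omitted.

(i) \emph{Well-posedness.} The Cauchy--Schwarz inequality gives $\int_0^T|F(\bar X_t)|^2\d t\le\vv\sum_{i,j}A_{ij}/a_{ij}$. By \eqref{fin}, with the $N$ free paths as coordinates, the exponential of the right side is integrable. So Novikov's condition holds on $[0,T]$ for $\pi$-a.e.\ starting point. By the Markov property and the invariance of $\pi$,
$$R_t=\exp\Big(\sum_i\int_0^t\<F_i(\bar X_s),\d W_s^i\>-\frac12\int_0^t|F(\bar X_s)|^2\d s\Big)$$
is a martingale on $[0,\infty)$. Girsanov's theorem gives existence. Applied up to the time when $\int_0^t|F|^2\d s$ reaches a given level, it also gives uniqueness in law. Put $\mu_n=P_{nT}^*\pi$.

(ii) \emph{Space-time Gibbs measure.} Fix $m\ge0$. The sites are $(i,n)$ with $1\le i\le N$ and $0\le n\le m+1$. The spin at $(i,n)$ is $(x_{i,n},u_{i,n})\in\R^d\times[0,1]$, with reference law $\pi_i\otimes\mathrm{Leb}$.

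Choose a measurable map $\Xi_i(x,y,u)$ which, for uniform $u$, has the conditional law of $(\bar X^i_t,W^i_t)_{t\le T}$ given $\bar X_0^i=x$ and $\bar X_T^i=y$. Use $\Xi_i(x_{i,n},x_{i,n+1},u_{i,n})$ as the path and the noise increments of particle $i$ on $[nT,(n+1)T]$. If the reference measure is multiplied by $\prod_{i,n\le m}p_T^i(x_{i,n},x_{i,n+1})$, we obtain the stationary free system. A further factor $R_{(m+1)T}$ gives the law $Q$ of \eqref{IPS} started from $\pi$. Hence $Q$ is a Gibbs measure whose interactions are, for each time interval,
$$\log p_T^i(x_{i,n},x_{i,n+1}),\qquad\int_{nT}^{(n+1)T}\<K_{ij},\d W^i_t\>,\qquad-\frac12\int_{nT}^{(n+1)T}\<K_{ij},K_{ik}\>\d t.$$
Each is a.s.\ a function of at most $r=6$ spins.

We estimate the last two, first under the free law. Let $M=\int_0^T\<K_{ij},\d W^i_t\>$ and $\lambda=(\sqrt2a_{ij})^{-1}$. Then $\E\e^{\pm\lambda M}\le(\E\e^{2\lambda^2A_{ij}})^{1/2}\le\sqrt2$, so $\|M\|_\psi\le3a_{ij}$. The third term is bounded in absolute value by $\frac14a_{ij}a_{ik}(A_{ij}/a_{ij}^2+A_{ik}/a_{ik}^2)$, so its norm is at most $\frac12a_{ij}a_{ik}$.

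Let $\phi$ be one of these terms, with norm at most $a$ under the free law. Let $\bar p$ be the product of the at most three densities $p_T^i$ attached to its particles and its time interval. Since $\rho\le1$,
$$\E_{\rm ref}\,\e^{|\phi|/2a}\le\big(\E_{\rm ref}[\bar p\,\e^{|\phi|/a}]\big)^{1/2}\big(\E_{\rm ref}\,\bar p^{-1}\big)^{1/2}\le\sqrt2\cdot\sqrt8=4.$$
So its norm under the reference measure is at most $4a$. In one time interval, the norms of the terms involving a given particle thus add up to at most $\rho+12\vv+6\vv^2\le18\delta_*$. Each site belongs to at most two intervals, so $\delta\le36\delta_*$.

Choose $\delta_*$ with $36\delta_*\le\min\{c_6/3,1/4\}$. Theorem \ref{gibbs} with $p=4/3$ and $A=\{(i,m):i\le N\}$ gives
\begin{equation}\label{hm}
\mu_m(fP_Tg)\le\|f\|_{L^{4/3}(\mu_m)}\|g\|_{L^{4/3}(\mu_{m+1})},\qquad f,g\ge0.
\end{equation}

(iii) \emph{Entropy.} We use the standard dual form of such inequalities, see \cite{CC}. Suppose that a law $Q$ of a pair, with marginals $Q_1,Q_2$, satisfies $Q(f\otimes g)\le\|f\|_{4/3}\|g\|_{4/3}$. For another law $Q'$ and bounded functions $\varphi_1,\varphi_2$, the entropy inequality gives
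$$\tfrac34\big(Q'_1(\varphi_1)+Q'_2(\varphi_2)\big)\le\Ent(Q'|Q)+\tfrac34\big(\log Q_1(\e^{\varphi_1})+\log Q_2(\e^{\varphi_2})\big).$$
Optimizing over $\varphi_1,\varphi_2$, we obtain
\begin{equation}\label{dual}
\Ent(Q'_1|Q_1)+\Ent(Q'_2|Q_2)\le\tfrac43\Ent(Q'|Q).
\end{equation}
For $Q=\mu_m(\d x)P_T(x,\d y)$ and $Q'=\nu(\d x)P_T(x,\d y)$, this reads
\begin{equation}\label{sd}
\Ent(P_T^*\nu|\mu_{m+1})\le\tfrac13\Ent(\nu|\mu_m).
\end{equation}

(iv) \emph{Invariant probability measure.} The density $k(x,y)$ of $P_T(x,\d y)$ with respect to $\pi$ is the integral, over the variables $u_{i,0}$, of the exponential of the sum of the interactions in the first time interval. By Jensen's inequality and \eqref{fin},
$$\|k^{\pm1}\|_{L^4(\pi\otimes\pi)}\le2^{18N\delta_*}\le\e^{N/3}.$$
For $g_n=\d\mu_n/\d\pi$, H\"older's inequality gives
$$\|g_{n+1}\|_2\le\|k\|_4\|g_n\|_{4/3}\le\e^{N/3}\|g_n\|_2^{1/2}.$$
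Hence $\|g_n\|_2\le\e^{2N/3}$ and $\Ent(\mu_n|\pi)\le4N/3$ for all $n$. By \eqref{sd}, $\Ent(\mu_{n+l}|\mu_n)\le3^{-n}\cdot4N/3$. So $\mu_n$ converges in total variation to some $\mu=g\pi$ with $P_T^*\mu=\mu$ and $\|g\|_2\le\e^{2N/3}$.

Since $g(y)=\int k(x,y)\mu(\d x)$, Jensen's inequality gives $\pi(1/g)\le\|g\|_2\|k^{-1}\|_2\le\e^N$. Therefore
$$\Ent(\nu|\mu)=\Ent(\nu|\pi)+\nu(\log(1/g))\le2\Ent(\nu|\pi)+N.$$
Letting $m\to\infty$ in \eqref{hm} for bounded functions gives $\|P_T\|_{4/3\to4}=1$. As in (iii), $\Ent(P_T^*\nu|\mu)\le\frac13\Ent(\nu|\mu)$. Approximating by bounded densities, we see that $P_{nT}^*\nu\to\mu$ in total variation for every $\nu\ll\pi$. So $\mu$ is the only $P_T$-invariant law absolutely continuous with respect to $\pi$. As $P_t^*\mu$ is such a law, $\mu$ is an IPM. Since relative entropy does not increase under a Markov kernel, (1) and (2) follow.

(v) \emph{Log-Sobolev inequality.} We combine hypercontractivity with the local inequality, in the spirit of \cite{RW,HKR}. Under the assumptions of (3), \cite[Theorem 2.1]{HKR} states that
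$$P_T(f\log f)-P_Tf\log P_Tf\le\frac{2\delta_1}{K_1}(\e^{K_1T}-1)P_T|\nabla f^{1/2}|^2.$$
Let $\mu(f)=1$. Applying \eqref{dual} to $Q=\mu(\d x)P_T(x,\d y)$ and $Q'=f(y)Q$ gives $\mu(P_Tf\log P_Tf)\le\frac13\mu(f\log f)$. Integrating the local inequality against $\mu$ now yields \eqref{lsi}. By \cite{OV}, \eqref{lsi} implies $\W_2(\cdot,\mu)^2\le C_L\Ent(\cdot|\mu)$, which finishes the proof.
\end{proof}

\subsection{Hyperbounded particles}

We now give a condition on single particles which makes $\rho(T)$ small.
\begin{enumerate}
\item[{\bf(H)}] There are $t_0>0$, $1<s<s'<\infty$, $\alpha\in(0,1]$ and $L\ge1$ such that, for every $i$,
$$\|P_{t_0}^i\|_{s\to s'}\le L,\qquad(\pi_i\otimes\pi_i)\big((p_{t_0}^i)^{1+\alpha}+(p_{t_0}^i)^{-\alpha}\big)\le L.$$
\end{enumerate}
For a nonnegative matrix $J$, write $[J]=\max_i\sum_j(J_{ij}+J_{ji})$.

\begin{thm}\label{hyp}
Assume {\bf(H)}. There are $T,\vv_0>0$, depending only on the constants in {\bf(H)}, such that $\rho(T)\le\delta_*/2$ and the following holds. If
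$$\int\exp\big(|K_{ij}(x_i,x_j)|^2/J_{ij}^2\big)\pi(\d x)\le2\quad\text{whenever }K_{ij}\not\equiv0,$$
and $[J]\le\vv_0$, then Theorem \ref{main} applies with this $T$, for every $N$.
\end{thm}

\begin{rem}
Hyperboundedness of each particle is necessary for the conclusion, as the case $K=0$ shows. The only additional hypothesis is the integrability of the density at one time, with an arbitrarily small $\alpha$.
\end{rem}

\begin{proof}
By convexity and stationarity, $a_{ij}^2\le TJ_{ij}^2$. It thus suffices to show that $\rho(t)\to0$, and then to take $\vv_0=\delta_*/(2\sqrt T)$. We drop the index $i$, so that $\pi$ is the IPM of one particle. All bounds and limits below depend only on the constants in {\bf(H)}.

Interpolate with the contractions on $L^1$ and $L^\infty$ and iterate. This shows that, for any $1<a<b<\infty$, the norm $\|P_t\|_{a\to b}$ is bounded for large $t$. Say $\|P_{t_1}\|_{2\to4}\le L_1$.

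Positivity then gives a spectral gap, by an argument close to that of \cite{Aida}. Let $\pi(f)=0$, $\|f\|_2=1$ and $g=P_{t_1}f$. For $\eta\in(0,1)$, we have $(\pi\otimes\pi)(p_{t_0}<\eta)\le L\eta^\alpha$, and so
\begin{align*}
\|g\|_2^2-\|P_{t_0}g\|_2^2&=\iint(g(y)-P_{t_0}g(x))^2p_{t_0}(x,y)\,\pi(\d x)\pi(\d y)\\
&\ge\eta\big(\|g\|_2^2-4L_1^2(L\eta^\alpha)^{1/2}\big).
\end{align*}
Choosing $\eta$ with $4L_1^2(L\eta^\alpha)^{1/2}\le\frac12$ gives $\|P_{t_0+t_1}f\|_2^2\le1-\eta/2$. By interpolation, $\|P_t-\pi\|_{a\to b}\to0$ for all $1<a<b<\infty$. By duality, the same holds for the adjoint $P_t^\dagger$.

For $a\le b$, Minkowski's inequality shows that the $L^a\to L^b$ norm of a tensor product is at most the product of the norms. The Chapman--Kolmogorov equation and Jensen's inequality give
$$p_{t_0+2t}-1=\big((P_t-\pi)\otimes(P_t^\dagger-\pi)\big)p_{t_0},\qquad p_{t_0+2t}^{-\alpha/2}\le(P_t\otimes P_t^\dagger)\,p_{t_0}^{-\alpha/2}.$$
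Here $p_{t_0}\in L^{1+\alpha}$ and $p_{t_0}^{-\alpha/2}\in L^2$. So, for every $b<\infty$, $p_t\to1$ in $L^b(\pi\otimes\pi)$, and $1/p_t$ is bounded in $L^b$ for large $t$. By H\"older's inequality, $1/p_t\to1$ in every $L^b$ as well. Hence $\e^{|\log p_t|}\to1$ in every $L^b$, and $\|\log p_t\|_\psi\to0$.
\end{proof}

Condition {\bf(H)} follows from Wang's Harnack inequality, by arguments familiar from \cite{RW}.

\begin{lem}\label{har}
Suppose that, for some $s\ge2$, $t_0>0$ and $L_0$, each free semigroup satisfies
$$(P^i_{t_0}f(x))^s\le P^i_{t_0}f^s(y)\,\e^{\Psi_i(x,y)},\qquad f\ge0,$$
where $\Psi_i\ge0$ and $(\pi_i\otimes\pi_i)(\e^{2\Psi_i})\le L_0$. Then {\bf(H)} holds with $s'=2s$, $\alpha=1/(s-1)$ and $L=2L_0$.
\end{lem}
\begin{proof}
Drop $i$ and $t_0$. Multiply by $\e^{-\Psi}$, integrate in $y$ and use Jensen's inequality. This gives $(Pf(x))^s\le\pi(f^s)\pi(\e^{\Psi(x,\cdot)})$. Hence $\|P\|_{s\to2s}^{2s}\le L_0$. By duality, the density exists and $\pi(p(x,\cdot)^{1+\alpha})\le\pi(\e^{\Psi(x,\cdot)})^\alpha$.

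Integrating the Harnack inequality in $x$ instead gives $\pi(f)^s\le Pf^s(y)\,\pi(\e^{\Psi(\cdot,y)})$. For $f=(p(y,\cdot)\vee n^{-1})^{-\alpha}$ we have $Pf^s(y)\le\pi(f)$, so $\pi(f)\le\pi(\e^{\Psi(\cdot,y)})^\alpha$. Let $n\to\infty$, and integrate both density bounds.
\end{proof}

\subsection{Exponential ergodicity of McKean-Vlasov SDEs}

The nonlinear equation needs only the case $N=1$ of Theorem \ref{main}. Let $(b,\sigma)$ be a free particle with IPM $\pi$, let $K(x,\nu)=\int K(x,y)\nu(\d y)$, and consider
\begin{equation}\label{MV}
\d X_t=b(X_t)\d t+\sigma(X_t)\{K(X_t,\nu_t)\d t+\d W_t\},\qquad\nu_t=\mathscr L_{X_t}.
\end{equation}
Solutions are weak solutions with $\int_0^t(\nu_s\otimes\nu_s)(|K|^2)\d s<\infty$ for all $t$.

\begin{thm}\label{mv}
Assume {\bf(H)} and $(\pi\otimes\pi)(\e^{|K|^2/\kappa^2})\le2$. If $\kappa$ is small enough in terms of the constants in {\bf(H)}, then \eqref{MV} has a unique IPM $\mu_\infty$ with $\Ent(\mu_\infty|\pi)<\infty$. With $T$ as in Theorem \ref{hyp}, every solution satisfies
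$$\Ent(\nu_t|\mu_\infty)\le\tfrac98\,2^{-\lfloor t/T\rfloor}\Ent(\nu_0|\mu_\infty),\qquad t\ge0.$$
\end{thm}
\begin{proof}
As in \cite{HKR}, we freeze the measure. Let $\mathscr C$ be the convex set of probability measures $g\pi$ with $\|g\|_2\le2$. It is compact and metrizable for the weak topology of $L^2(\pi)$. For $\nu\in\mathscr C$, we have $|K(x,\nu)|^2\le4\pi(|K(x,\cdot)|^2)$, and the right side has $\psi$-norm at most $4\kappa^2$. By Theorem \ref{hyp} and \eqref{cmp}, the SDE with $\nu$ frozen has a unique IPM $\Phi(\nu)\ll\pi$, and $\Phi(\nu)\in\mathscr C$.

If $\nu_n\to\nu$ in $\mathscr C$, then $K(\cdot,\nu_n)\to K(\cdot,\nu)$ $\pi$-a.e., with the domination just noted. The Girsanov densities converge in probability, and hence in $L^1$. So the frozen semigroups, applied to a bounded function, converge in $L^2(\pi)$. Every limit point of $\Phi(\nu_n)$ is therefore invariant for the SDE frozen at $\nu$, and equals $\Phi(\nu)$. The Schauder--Tychonoff theorem gives a fixed point $\mu=\mu_\infty$.

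Let $V(x)=\log\mu(\e^{|K(x,\cdot)|^2/2\kappa^2})$. By the Cauchy--Schwarz inequality, $\mu(\e^V)\le8$. For a law $\nu$ with $h=\Ent(\nu|\mu)$, we have $\nu(V)\le h+\log8$ and
$$|K(x,\nu)-K(x,\mu)|^2\le2\kappa^2\min\{2(1+V(x))h,\ 2h+4V(x)\}.$$
The first bound is the weighted Pinsker inequality $(\int|\varphi|\,\d|\nu-\mu|)^2\le2(1+\log\mu(\e^{\varphi^2}))h$ of \cite{BV}. The second follows from the entropy inequality. Using the first for $h\le1$ and the second for $h>1$, we get, with an absolute constant $C$,
\begin{equation}\label{pin}
\nu\big(|K(\cdot,\nu)-K(\cdot,\mu)|^2\big)\le C\kappa^2\Ent(\nu|\mu).
\end{equation}

Take a solution, put $h(t)=\Ent(\nu_t|\mu)$ and suppose $h(0)<\infty$. Then $\Ent(\nu_0|\pi)<\infty$, because $\d\mu/\d\pi\in L^2(\pi)$. A Girsanov comparison with the free particle and \eqref{cmp} show that $h$ is locally bounded. Let $\bar h(t)\ge h(t)$ be the entropy of the path law on $[0,t]$ relative to the stationary SDE frozen at $\mu$. Girsanov's theorem and \eqref{pin} give
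$$\bar h(t)\le h(0)+C\kappa^2\int_0^th(s)\d s.$$
By Gronwall's inequality, $\bar h(t)\le\frac98h(0)$ on $[0,T]$ when $\kappa$ is small. Now \eqref{dual} gives $h(0)+h(T)\le\frac43\bar h(T)\le\frac32h(0)$. Iteration proves the decay. Together with \eqref{cmp}, the decay implies uniqueness.
\end{proof}

\section{Non-degenerate case}

The following is the partially dissipative condition of \cite{HKR}, imposed on each free particle.
\begin{enumerate}
\item[{\bf(A)}] The coefficients $b_i,\sigma_i$ are continuous. There are positive constants $K_0,K_1,K_2,r_0,\delta_1,\delta_2$, independent of $i$, such that $|b_i(0)|\le K_0$, $\delta_2I_{d\times d}\le\sigma_i\sigma_i^*\le\delta_1I_{d\times d}$ and
$$2\<b_i(x)-b_i(y),x-y\>+\|\sigma_i(x)-\sigma_i(y)\|_{HS}^2\le\big(K_11_{\{|x-y|\le r_0\}}-K_21_{\{|x-y|>r_0\}}\big)|x-y|^2.$$
\end{enumerate}

\begin{thm}\label{nd}
Assume {\bf(A)}. There are $T,\vv_0>0$, depending only on $d$ and the constants in {\bf(A)}, such that Theorem \ref{main}$(1)$--$(2)$ hold for every $N$ and all measurable kernels with
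$$|K_{ij}(x,y)|\le J_{ij}(1+|x|+|y|),\qquad[J]\le\vv_0.$$
If moreover each $\sigma_i$ is constant and each $K_{ij}$ is $J_{ij}$-Lipschitz, then \eqref{lsi} holds with a constant independent of $N$ and $J$.
\end{thm}
\begin{proof}
By \cite[Theorem 2.6 and Lemma 2.9]{HKR}, there are $s\ge2$ and $c,C>0$, depending only on these constants, such that $\pi_i(\e^{c|\cdot|^2})\le C$ and
$$(P_t^if(x))^s\le P_t^if^s(y)\exp\Big(Ct+\frac{C|x-y|^2}{\e^{K_2t}-1}\Big),\qquad f\ge0,\ t>0.$$
For large $t$, Lemma \ref{har} gives {\bf(H)}. Also $\||K_{ij}|^2\|_\psi\le CJ_{ij}^2$, so Theorem \ref{hyp} applies. In the Lipschitz case, Schur's test gives $|F(x)-F(y)|\le2[J]\,|x-y|$. So the constant in Theorem \ref{main}(3) is bounded independently of $N$ and $J$.
\end{proof}

\begin{exa}[Singular kernels]
Assume {\bf(A)} with $\sigma_i=I_{d\times d}$ and $b_i=b$ Lipschitz. Let $K_{ii}=0$ and $K_{ij}(x,y)=J_{ij}k(x-y)$ for $i\ne j$, where $k\in L^q(\R^d;\R^d)$ with $d\vee2<q<\infty$. For $t\le1$, the Lebesgue density of a free particle is at most $Ct^{-d/2}$. Hence, from any starting points,
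$$\E\int_0^\tau|k(\bar X_t^i-\bar X_t^j)|^2\d t\le C\tau^{1-d/q},\qquad\tau\le1.$$
Khasminskii's lemma gives $a_{ij}\le C(T)J_{ij}$. With $T$ from Theorem \ref{hyp}, assertions $(1)$--$(2)$ of Theorem \ref{main} therefore hold once $[J]$ is below a threshold independent of $N$.
\end{exa}

\section{Degenerate case}

In this section a particle is $x=(q,v)\in\R^{2d}$, and noise and interaction act on the velocity $v$ only.

\subsection{Partially dissipative case}

Consider copies of $\d q_t=v_t\d t$, $\d v_t=b(q_t,v_t)\d t+\sigma\d W_t$ under the condition of \cite[Section 3]{HKR}.
\begin{enumerate}
\item[{\bf(B)}] The drift $b$ is Lipschitz and $\sigma\sigma^*$ is invertible. There are $c,r_1,R>0$ and $r_0\in(-1,1)$ such that, whenever $(q,v)=x-y$ has norm at least $R$,
$$\<r_1^2q+r_1r_0v,v\>+\<v+r_1r_0q,b(x)-b(y)\>\le-c|x-y|^2.$$
\end{enumerate}

\begin{thm}
The assertions of Theorem \ref{nd} hold for particles satisfying {\bf(B)}, with constants depending only on $b$ and $\sigma$.
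\end{thm}
\begin{proof}
By \cite[Theorems 3.3 and 3.4]{HKR}, the IPM of one particle integrates $\e^{c'|\cdot|^2}$ for some $c'>0$, and
$$(P^i_tf(x))^2\le P^i_tf^2(y)\exp\big(C+C\e^{-c't}|x-y|^2\big),\qquad f\ge0,\ t\ge1.$$
The proof of Theorem \ref{nd} now applies without change.
\end{proof}

\subsection{Anharmonic crystals}

Condition {\bf(B)} excludes superquadratic potentials, and it restricts the friction even for convex ones (see \cite{HKMR}). Neither restriction is needed for {\bf(H)}. Consider
\begin{equation}\label{cry}
\d q^i_t=v^i_t\d t,\qquad\d v^i_t=\Big(-\nabla U(q^i_t)-\gamma v^i_t+\sum_jF_{ij}(X^i_t,X^j_t)\Big)\d t+\sqrt{2\gamma\theta_i}\,\d W^i_t,
\end{equation}
where $X^i=(q^i,v^i)$, $\gamma>0$ and $\theta_i\in[\theta_-,\theta_+]\subset(0,\infty)$. Let $H(x)=1+U(q)+|v|^2/2$.
\begin{enumerate}
\item[{\bf(C)}] The potential $U\ge0$ is smooth, $\nabla U$ and $\nabla^2U$ grow at most polynomially, and $\<q,\nabla U(q)\>\ge c_U(U(q)+|q|^2)-C_U$ for some $c_U,C_U>0$.
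\end{enumerate}

\begin{thm}\label{an}
Assume {\bf(C)}. There are $T,\vv_0>0$, depending only on $U,\gamma,\theta_\pm$, such that Theorem \ref{main}$(1)$--$(2)$ hold for \eqref{cry}, for every $N$, all temperatures $\theta_i\in[\theta_-,\theta_+]$ and all measurable forces with
$$|F_{ij}(x,y)|^2\le J_{ij}^2(H(x)+H(y)),\qquad[J]\le\vv_0.$$
If moreover $\nabla^2U$ is bounded and each $F_{ij}$ is $J_{ij}$-Lipschitz, then \eqref{lsi} holds with a constant independent of $N$ and $J$.
\end{thm}

\begin{rem}
The theorem applies to the double well $U(q)=(|q|^2-1)^2$ with weak harmonic springs, not necessarily reciprocal, on any graph of bounded degree. The temperature differences need not be small. For superquadratic $U$ we obtain hypercontractivity and entropy decay, but we do not claim \eqref{lsi}.
\end{rem}

\begin{proof}
Constants may depend on $U,\gamma,\theta_\pm$. Integrating {\bf(C)} along rays gives $|x|^2\le CH(x)$. A free particle at temperature $\theta$ has IPM $\pi\propto\e^{-H/\theta}\d x$ and generator
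$$\mathscr L=v\cdot\nabla_q-(\nabla U+\gamma v)\cdot\nabla_v+\gamma\theta\Delta_v.$$
We write $P_t$ and $p_t$ for its semigroup and its density, which is smooth by H\"ormander's theorem. Since $\|H\|_\psi\le C$, it suffices to verify {\bf(H)} uniformly in $\theta$. The rest is then as in Theorem \ref{nd}.

(i) \emph{Local upper bound.} We use the local boundedness theorem of \cite[Section 3]{GIMV}. It implies that a smooth nonnegative solution of
$$\partial_sw+\zeta\cdot\nabla_\xi w=\gamma\theta\Delta_\zeta w+B\cdot\nabla_\zeta w,\qquad|B|\le1,$$
on $\mathcal Q=(-1,0]\times\{|\xi|<1\}\times\{|\zeta|<1\}$ satisfies $w(0,0,0)\le C\|w\|_{L^2(\mathcal Q)}$. For bounded $f\ge0$ and $x=(q,v)$, put
$$w(s,\xi,\zeta)=P_{1+\varrho^2s}f(q-\varrho^2sv-\varrho^3\xi,\ v+\varrho\zeta).$$
It solves this equation with $B=-\varrho(\nabla U+\gamma v)$, evaluated at the displayed point. Take $\varrho=cH(x)^{-k}$ with $c$ small and $k$ large. Then $|B|\le1$, and $H$ differs from $H(x)$ by at most one on the image of $\mathcal Q$. As $P_t$ contracts $L^2(\pi)$, we get $(P_1f(x))^2\le C\varrho^{-4d}\e^{H(x)/\theta}\pi(f^2)$. Hence
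\begin{equation}\label{up}
\|p_1(x,\cdot)\|_{L^2(\pi)}\le C\e^{2H(x)/(3\theta)}.
\end{equation}

(ii) \emph{Hyperboundedness.} Let $G=H+\beta(\<q,v\>+\gamma|q|^2/2)$ and $a_0=3/(4\theta)$. For $\beta>0$ small we have $\frac89H\le G\le2H$ and, for $0\le a\le a_0$,
\begin{align*}
\mathscr LG+a\gamma\theta|\nabla_vG|^2&\le\gamma\theta d-(\gamma-\beta)|v|^2-\beta\<q,\nabla U\>+\tfrac{3\gamma}4\big(\tfrac76|v|^2+7\beta^2|q|^2\big)\\
&\le C-c_1G.
\end{align*}
With $a(s)=a_0\e^{-c_1(t-s)}$, it follows that $(\partial_s+\mathscr L)\e^{a(s)G}\le Ca(s)\e^{a(s)G}$ on $[0,t]$. So $P_t\e^{a_0G}\le C\exp(a_0\e^{-c_1t}G)$. By \eqref{up} and Minkowski's inequality, for a large $t_0\ge3$,
$$\|p_{t_0}(x,\cdot)\|_{L^2(\pi)}\le CP_{t_0-1}\e^{a_0G}(x)\le C\e^{H(x)/(8\theta)}.$$
The right side is bounded in $L^4(\pi)$. This bounds both $\|P_{t_0}\|_{2\to4}$ and $(\pi\otimes\pi)(p_{t_0}^2)$.

(iii) \emph{Reaching a compact set.} Start at $x$, and let $\tau=1-1/H(x)$. Put $\Gamma=\Gamma(t)=\ell/(1-t)$, where $\ell\ge\gamma\vee1$ is chosen below. On $[0,\tau]$, add the force $u=(\gamma-\Gamma)v-\Gamma^2q$, and let $\mathscr L_t$ be the new generator. The function
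$$G_t=H+\tfrac34\Gamma^2|q|^2+\tfrac12\Gamma\<q,v\>$$
is comparable to $H+\Gamma^2|q|^2$. With constants independent of $\ell$, it satisfies
$$\mathscr L_tG_t=\gamma\theta d-\tfrac\Gamma2\big(|v|^2+\<q,\nabla U\>+\Gamma^2|q|^2\big)\le\Gamma(C-2c_2G_t),\qquad|\partial_tG_t|\le\tfrac C\ell\,\Gamma G_t.$$
Fix $\ell$ so large that $C/\ell\le c_2$ and $c_2\ell\ge2$. Then $\E G_t\le CH(x)(1-t)^2+C$ on $[0,\tau]$. Since $|u|^2\le C\Gamma^2G_t$,
$$\E\int_0^\tau|u|^2\d t\le CH(x)+\frac C{1-\tau}\le CH(x),\qquad\E G_\tau\le C.$$
Remove the extra force on $[\tau,1]$. As $\mathscr LH\le\gamma\theta d$, the mean energy at time one is still at most $C$. So the controlled process ends in $\mathcal K=\{H\le2C\}$ with probability at least $1/2$. By Girsanov's theorem, its entropy relative to the free process is at most $CH(x)$. The inequality $Q'(A)\log(1/Q(A))\le\Ent(Q'|Q)+\log2$ then gives
\begin{equation}\label{reach}
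P_1(x,\mathcal K)\ge\e^{-CH(x)}.
\end{equation}

(iv) \emph{Lower bound.} We have $p_1\ge c>0$ on $\mathcal K\times\mathcal K$, uniformly in $\theta$. To see this, compare with the Gaussian process $\d q=v\,\d t$, $\d v=\sqrt{2\gamma\theta}\,\d W$. After It\^o's formula is applied to $\<\nabla U(q),v\>$ and $|v|^2$, the logarithm of the Girsanov density is bounded in absolute value by a polynomial in the supremum norm of the path. The claim follows from Jensen's inequality under the Gaussian bridge.

Recall that $p_t(x,y)=p_t(\bar y,\bar x)$, where the bar reverses the velocity. By \eqref{reach},
$$p_3(x,y)\ge c\,P_1(x,\mathcal K)P_1(\bar y,\mathcal K)\ge c\,\e^{-C(H(x)+H(y))}.$$
So $(\pi\otimes\pi)(p_3^{-\alpha})\le C$ for small $\alpha>0$. By Jensen's inequality, the same bound holds at time $t_0\ge3$. Together with (ii), this is {\bf(H)}.
\end{proof}

\section{Appendix}
\subsection{Ordering the sites}

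The following lemma iterates the maximal cut argument of Lov\'asz \cite{Lov}.

\begin{lem}\label{order}
Let $(w_{ij})_{i,j\in I}$ be symmetric and nonnegative, with zero diagonal and row sums at most $\vartheta$. For every $A\subset I$, there is a total order on $I$ in which $A$ comes last and
$$\sum_{j_1<\dots<j_n}w_{jj_1}w_{j_1j_2}\cdots w_{j_{n-1}j_n}\le(C\vartheta/n)^n,\qquad j\in I,\ n\ge1,$$
where $C$ is an absolute constant. The same bound holds for decreasing sequences.
\end{lem}
\begin{proof}
Let $\mathscr P_0=\{I\}$ and $\mathscr P_1=\{I\setminus A,A\}$. For $k\ge1$, obtain $\mathscr P_{k+1}$ by splitting each cell of $\mathscr P_k$ into two parts, possibly empty, so that the total weight between the parts is maximal. Each site then has at most half of its weight within the cell on its own side, since otherwise moving it would increase the cut. Thus $\mathscr P_k$ has at most $2^k$ cells, and the weight from any site to its own cell is at most $2^{1-k}\vartheta$. Order $I$ so that all cells are intervals and $A$ comes last.

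For a pair with $w_{ij}>0$, define its depth as the largest $k$ such that $i$ and $j$ lie in the same cell of $\mathscr P_k$. The depth is finite by the preceding bound. A step of depth $k$ passes from one part of a cell of $\mathscr P_k$ to the other. A monotone sequence therefore has at most $2^k$ steps of depth $k$.

Put $t_k=n2^{-k}$. The monotone sequences whose steps $(j_{l-1},j_l)$ have given depths $k_2,\dots,k_n$ contribute at most
$$\vartheta\prod_{l=2}^n2^{1-k_l}\vartheta=\vartheta^n(2/n)^{n-1}\prod_{l=2}^nt_{k_l}.$$
Since each value $k$ occurs at most $2^k=n/t_k$ times,
$$\prod_{l=2}^nt_{k_l}\le\exp\Big(2n\sum_{k:\,t_k>1}\frac{\log t_k}{t_k}\Big)\prod_{l=2}^n\big(t_{k_l}\wedge t_{k_l}^{-1}\big)\le C^n\prod_{l=2}^n\big(t_{k_l}\wedge t_{k_l}^{-1}\big).$$
Finally, $\sum_k(t_k\wedge t_k^{-1})\le4$, and summing over $k_2,\dots,k_n$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}
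\bibitem{Aida} S. Aida, Uniform positivity improving property, Sobolev inequalities, and spectral gaps, \emph{J. Funct. Anal.} 158 (1998).
\bibitem{BV} F. Bolley, C. Villani, Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to transportation inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005).
\bibitem{CMS} P. Caputo, F. M\"unch, J. Salez, Entropy and curvature: beyond the Peres-Tetali conjecture, arXiv:2401.17148.
\bibitem{CP} P. Caputo, D. Parisi, Block factorization of the relative entropy via spatial mixing, \emph{Comm. Math. Phys.} 388 (2021).
\bibitem{CC} E. Carlen, D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009).
\bibitem{DR} P. Dai Pra, S. R{\oe}lly, An existence result for infinite-dimensional Brownian diffusions with non-regular and non-Markovian drift, \emph{Markov Process. Related Fields} 10 (2004).
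\bibitem{Daw} D. A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, \emph{J. Stat. Phys.} 31 (1983).
\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992).
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. F. Vasseur, Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation, \emph{Ann. Sc. Norm. Super. Pisa} 19 (2019), arXiv:1607.08068.
\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).
\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux, L. Wu, From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus, arXiv:2610.35350.
\bibitem{GLWZ} A. Guillin, W. Liu, L. Wu, C. Zhang, Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems, \emph{Ann. Appl. Probab.} 32 (2022).
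\bibitem{HKMR} X. Huang, E. Kopfer, P. Monmarch\'e, P. Ren, Uniform hypercontractivity and log-Sobolev inequality and applications for non-equilibrium kinetic system, arXiv:2507.02518.
\bibitem{HKR} X. Huang, E. Kopfer, P. Ren, Log-Sobolev inequalities and exponential ergodicity for non-degenerate and degenerate McKean-Vlasov SDEs, arXiv preprint (2025).
\bibitem{IP} J. Inglis, I. Papageorgiou, Log-Sobolev inequalities for infinite-dimensional Gibbs measures with non-quadratic interactions, arXiv:1401.3219.
\bibitem{Lov} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem{JLu} J. Lu, Log-Sobolev inequalities for boundary-driven anharmonic chains, arXiv:2607.13953.
\bibitem{YLu} Y. Lu, Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity, arXiv:2612.47142.
\bibitem{MRZ} R. Minlos, S. R{\oe}lly, H. Zessin, Gibbs states on space-time, \emph{Potential Anal.} 13 (2000).
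\bibitem{MW} P. Monmarch\'e, S. Wang, Logarithmic Sobolev inequalities for non-equilibrium steady states, arXiv:2309.07858.
\bibitem{Nelson} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).
\bibitem{OR} F. Otto, M. G. Reznikoff, A new criterion for the logarithmic Sobolev inequality and two applications, \emph{J. Funct. Anal.} 243 (2007).
\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{RW} M. R\"ockner, F.-Y. Wang, Supercontractivity and ultracontractivity for (non-symmetric) diffusion semigroups on manifolds, \emph{Forum Math.} 15 (2003).
\bibitem{SZ} D. W. Stroock, B. Zegarli\'nski, The equivalence of the logarithmic Sobolev inequality and the Dobrushin-Shlosman mixing condition, \emph{Comm. Math. Phys.} 144 (1992).
\bibitem{Zeg} B. Zegarli\'nski, The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice, \emph{Comm. Math. Phys.} 175 (1996).
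\end{thebibliography}
\end{document}
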